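\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\O}{\mathbb{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
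\DeclareMathOperator{\End}{End}

\title[A converse to the Kraft--Procesi theorem]{Shifted twisted Yangians and\\ a converse to the Kraft--Procesi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The singularity of a nilpotent orbit closure in an orthogonal or symplectic Lie algebra along a smaller orbit does not change when common rows and columns are erased from the two Young diagrams, or when both diagrams are replaced by their complements in a rectangle. We prove the converse. If the pair of diagrams does not split and has at least seven rows, then the transverse slice, as a graded Poisson variety, determines the pair up to these operations. For normal singularities the smooth equivalence class already determines it. The bound seven is optimal. The proof reconstructs the generators of a semiclassical shifted twisted Yangian from the slice.
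\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $\g$ be $\so_N$ or $\spl_N$, and let $\O_\mu\subseteq\overline{\O}_\lambda$ be nilpotent orbits of the full orthogonal or symplectic group. The singularity of $\overline{\O}_\lambda$ along $\O_\mu$ is that of the intersection $X(\lambda,\mu)$ of $\overline{\O}_\lambda$ with a Slodowy slice to $\O_\mu$. This is an affine Poisson variety with a contracting $\C^\times$-action. A basic question is when two of these varieties are isomorphic.

Kraft and Procesi showed that common rows and columns of $\lambda$ and $\mu$ may be erased without changing the smooth equivalence class \cite{KP81,KP82}. Henderson \cite{He15} in type {\sf A}, and Li \cite{Li19} in the other classical types, turned these equivalences into isomorphisms. They also found one more operation, the \emph{rectangular symmetry}, which replaces both diagrams by their complements in a rectangle. Two-row cases appear in \cite{LNS12,HL14,AT23}. Isomorphisms of slices are used to find collapsing levels of affine $W$-algebras \cite{AEM21}.

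All of these results give sufficient conditions. The singularities have been identified when the orbits are adjacent \cite{KP82,FJLS17}, and codimension four in type {\sf A} is studied in \cite{Hu26}. We know of no earlier result which limits the possible isomorphisms for general pairs of orthogonal or symplectic orbits.

Yangians give another description of the slices. In type {\sf A} this is due to Brundan and Kleshchev \cite{BK06}. Topley \cite{To23} and Tappeiner--Topley \cite{TT24} carried it over to even nilpotent elements in types {\sf B}, {\sf C}, {\sf D} by Dirac reduction, and the latter paper identified the result with a semiclassical shifted twisted Yangian in type {\sf AI}. Quantum versions are given in \cite{LPTTW25}, and related loop group models in \cite{LWW25,CY26}. In this description $\mu$ prescribes the shift and $\lambda$ prescribes a truncation. So the question above asks whether the shift and the truncation are intrinsic to the slice. We show that they are.

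\subsection{Statement of results}

Put $\ve=1$ for $\so_N$ and $\ve=-1$ for $\spl_N$. A \emph{pair} $(\lambda,\mu)$ consists of the Jordan types of two orbits as above, and the sign $\ve$ is part of the data. Write $\mu=(\mu_1\le\dots\le\mu_n)$ with $\mu_1>0$, and pad $\lambda=(\lambda_1\le\dots\le\lambda_n)$ with zeros on the left. We call $n$ the number of \emph{rows}, and set
$$v_k=\sum_{i\le k}(\mu_i-\lambda_i)\ge0 .$$
If $v_k=0$ then $X(\lambda,\mu)$ is a product of slices with fewer rows; row removal is a special case. So we consider only \emph{connected} pairs, for which $n\ge2$ and $v_k>0$ for $0<k<n$. The same definition applies to $\gl_N$.

Two pairs with $n$ rows are \emph{equivalent} if there is an integer $d$ with $\ve'=(-1)^d\ve$ such that
$$(\lambda_i',\mu_i')=(\lambda_i+d,\ \mu_i+d)\ \text{ for all } i,\qquad\text{or}\qquad(\lambda_i',\mu_i')=(d-\lambda_{n+1-i},\ d-\mu_{n+1-i})\ \text{ for all } i .$$
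The first operation adds or removes columns, and the second is the rectangular symmetry. Equivalent pairs have isomorphic slices. Our main theorem is the converse.

\begin{TheoremA}
Let $(\lambda,\mu)$ and $(\lambda',\mu')$ be connected pairs, the first with at least seven rows. Then $X(\lambda,\mu)\cong X(\lambda',\mu')$ as graded Poisson varieties if and only if the pairs are equivalent. Moreover $X(\lambda,\mu)$ is not isomorphic to the slice of any connected pair in type {\sf A}.
\end{TheoremA}

There is no assumption that the orbits are even or special, or that their closures are normal. In the normal case we can forget both the grading and the bracket.

\begin{TheoremB}
If $X(\lambda,\mu)$ is normal, then Theorem A remains true when isomorphism of graded Poisson varieties is replaced by smooth equivalence of the singularities.
\end{TheoremB}

Normality can be read off from the partitions \cite{KP82}. Both theorems fail for six rows. Triality identifies the slices in the nilpotent cone of $\so_8$ at the orbits $(1^5,3)$ and $(2^4)$, and the nilpotent cone of $\so_6$ is that of $\mathfrak{sl}_4$.

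For the nilpotent elements which \cite{TT24} relates to twisted Yangians of type {\sf AI}, the proof also describes the isomorphisms. We call an isomorphism \emph{standard} if it is composed of column operations, the rectangular symmetry and elements of the reductive centraliser.

\begin{TheoremC}
In Theorem A, suppose that $\mu$ has at least three distinct parts, all odd if $\ve=1$ and all even if $\ve=-1$. Then every graded Poisson isomorphism $X(\lambda,\mu)\to X(\lambda',\mu')$ is standard up to an element of the identity component of the graded Poisson automorphism group of $X(\lambda,\mu)$.
\end{TheoremC}

The proof has two halves. The cotangent space of $X(\lambda,\mu)$ at its vertex is a Lie algebra, and we show that it has a quotient made of block triangular matrices which does not depend on $\lambda$. This lets us recognise the off-diagonal Yangian generators, and hence $\mu$, in Section~\ref{s:shift}. In Section~\ref{s:trunc} we use the nonlinear terms of the Yangian relations to recognise the remaining generators, and hence $\lambda$. Symplectic factors of the reductive centraliser are treated by passing to a larger orbit.

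We do not classify the coincidences between pairs which both have at most six rows. We expect Theorem B to hold without normality, but we do not prove this.

\section{Preliminaries}

We work over $\C$, and all varieties are reduced. In this section and the next, $(\lambda,\mu)$ is a connected pair.

\subsection{Blocks}\label{ss:blocks}

Call an integer $c$ \emph{bad} if $(-1)^c=\ve$. Every bad entry of $\lambda$ or $\mu$, zero included, has even multiplicity. Let $c_1<\dots<c_p$ be the distinct parts of $\mu$, with multiplicities $m_a$. Put $k_a=m_1+\dots+m_a$ and $g_a=c_{a+1}-c_a$.

Fix an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $e\in\O_\mu$. Then $\C^N=\bigoplus_aM_a\otimes V_{c_a}$, where $V_c$ is the simple module of dimension $c$. The space $M_a$, which we call a \emph{block}, has dimension $m_a$. It is symplectic if $c_a$ is bad, and orthogonal otherwise. It is a \emph{singleton} if $m_a=1$. We write $*$ for adjoints of maps between blocks.

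The centraliser of the triple is the product $R=\prod_aG(M_a)$ of the isometry groups, with Lie algebra $\fr=\bigoplus_a\fr_a$. It contains $\Sigma=\{\pm1\}^p$, whose basic characters we denote by $\chi_1,\dots,\chi_p$.

A block $M_a$ is \emph{thin} if $v_k=1$ for some $k_{a-1}<k<k_a$. The function $k\mapsto v_k$ is concave on $[k_{a-1},k_a]$, so a thin block satisfies one of
\begin{equation}\label{e:thin}
\text{(i) } a=1,\ v_1=1;\qquad\text{(ii) } a=p,\ v_{n-1}=1;\qquad\text{(iii) } 1<a<p,\ v=1\text{ on }[k_{a-1},k_a].
\end{equation}
In case (iii) the block is symplectic. Otherwise the first $k_{a-1}$ entries of $\lambda$, and those of $\mu$, would contain an even number of bad entries, and $v_{k_{a-1}}$ would be even.

\subsection{Slodowy slices}

Let $\Sl=e+\g^f$, $X=X(\lambda,\mu)=\Sl\cap\overline{\O}_\lambda$ and $\A=\C[X]$. We use the Kazhdan grading $\A=\bigoplus\A_i$, for which the bracket has degree $-2$ \cite{GG02}. The ideal of $e$ is $\fm=\bigoplus_{i\ge2}\A_i$. The Lie algebra $\fl=\fm/\fm^2$ is a quotient of $\g^e$, and we place the image of $\A_{i+2}$ in degree $i$.

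The slice is transverse to all orbits. Hence every irreducible component $Z$ of $X$ contains $e$ and is the closure of a symplectic leaf in $\O_\lambda$. In particular the Casimir functions on $Z$ are constant.

\subsection{Dirac reduction and Yangian generators}

Let $X^{\sf A}$ be the slice for $(\lambda,\mu)$ in $\gl_N$. Let $W$ be the variety of matrices
$$L(u)=F(u)\,u^{\mu}D(u)\,E(u)\in\End\big(\textstyle\bigoplus_aM_a\big)[u]$$
such that $\det L(u)=u^N$ and every $k\times k$ minor is divisible by $u^{\lambda_1+\dots+\lambda_k}$. Here $F$, $D$, $E$ are block lower unitriangular, block diagonal and block upper unitriangular, and each is a power series in $u^{-1}$ with constant term $1$. Write $D_a(u)=\sum_rD_a^{(r)}u^{-r}$ for the blocks of $D$, and $E_a(u)$, $F_a(u)$ for the blocks of $E$, $F$ next to the diagonal.

We use the following form of the Mirkovi\'c--Vybornov isomorphism.

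\begin{Theorem}[\cite{BK06,MV22,WWY20}]\label{T:typeA}
There is a $\prod_a\mathrm{GL}(M_a)$-equivariant isomorphism $X^{\sf A}\cong W$ under which the entries of $D_a^{(r)}$, $E_a^{(r)}$, $F_a^{(r)}$ are the parabolic generators of the semiclassical shifted Yangian, with upper indices renumbered to start from $1$. Their degrees are $2r$, $g_a+2r$ and $g_a+2r$.
\end{Theorem}

The Poisson relations between these generators are listed in \cite[\S5.2]{TT24}. The next proposition records what we need from their Dirac reduction. For even $e$ it is essentially contained in \cite[\S\S5--6]{TT24}; see also \cite{LWW25}.

Put $J_a=D_a^{(1)}$, $\Theta_a=E_a^{(1)}$ and $A_a(u)=\prod_{b\le a}\det D_b(u)$. For $S\in\End(M_a)$ with $S^*=(-1)^rS$ put $d_a^{(r)}(S)=\tr(SD_a^{(r)})$.

\begin{Proposition}\label{P:rel}
The variety $X$ embeds $R$-equivariantly in $W$, in such a way that $D_a(-u)^*=D_a(u)$ on $X$ and the entries of the $D_a^{(r)}$ and $E_a^{(r)}$ are homogeneous Poisson generators of $\A$. The coefficients of $L(u)$ are Poisson polynomials in them which do not depend on $\lambda$.

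The matrix $D_a$ commutes with $D_b$ for $b\ne a$, with all $A_b(u)$, and with $E_b$ for $b\ne a-1,a$. The matrices $E_a$ and $E_b$ commute for $|a-b|>1$. Moreover
\begin{align}
\{d_a^{(r)}(S),d_a^{(s)}(S')\}&=\pm d_a^{(r+s-1)}([S,S'])+(\text{quadratic terms in the }D_a^{(t)},\ 0<t<r+s-1),\label{e:DD}\\
\{d_a^{(r)}(S),E_a^{(s)}\}&=\sum_{t<r}SD_a^{(t)}E_a^{(r+s-1-t)},\qquad\{d_a^{(r)}(S),E_{a-1}^{(s)}\}=-\sum_{t<r}E_{a-1}^{(r+s-1-t)}SD_a^{(t)},\label{e:DE}\\
\{\log A_a(u),E_b^{(s)}\}&=\delta_{ab}\sum_{j\ge1}E_a^{(s+2j-1)}u^{-2j},\label{e:AE}\\
\{E_{a;ij}^{(1)},E_{a;hk}^{(s)}\}&=\tfrac12\sum_{t=1}^{s-1}E_{a;ik}^{(t)}E_{a;hj}^{(s-t)}+Q_{a;ijhk}^{(g_a+s)},\label{e:EE}
\end{align}
where the $Q_{a;ijhk}^{(t)}$ are the coordinates, in a fixed basis, of the coefficient of $u^{-t}$ in $Q_a(u)=D_a(u)^{-1}\otimes D_{a+1}(u)$.

Finally there are matrices $\Theta_{ab}$ for $a<b$, with $\Theta_{a,a+1}=\Theta_a$, such that
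\begin{equation}\label{e:long}
\{\Theta_{ab;ij},\Theta_{b;hk}\}=\delta_{jh}\Theta_{a,b+1;ik},\qquad\{d_b^{(2)}(S),\Theta_{a,b+1}\}=-\tfrac12\Theta_{ab}S\Theta_b .
\end{equation}
\end{Proposition}

\begin{proof}
The variety $X$ is the fixed locus in $X^{\sf A}$ of the involution $\tau$ defining $\g$. Its bracket is $\{\phi|_X,\psi|_X\}=\frac12\{\phi+\tau\phi,\psi\}|_X$ by \cite[Theorem 2.6]{To23}. For any nonzero scalars $\kappa_a$, the relations show that
$$D_a(u)\mapsto D_a(-u)^*,\qquad E_a(u)\mapsto\kappa_aF_a(-u)^*,\qquad F_a(u)\mapsto(-1)^{g_a}\kappa_a^{-1}E_a(-u)^*$$
defines a Poisson involution $\tau'$ of $W$. Up to block scalar matrices it is $L(u)\mapsto L(-u)^*$. Different choices of the $\kappa_a$ are conjugate under the centre of $\prod\mathrm{GL}(M_a)$.

The linear parts of the $D_a^{(r)}$ span $\End(M_a)\otimes e^{r-1}\subseteq\gl_N^e$. Those of $E_a^{(1)}$ and $F_a^{(1)}$ span the elements of lowest degree joining the blocks $a$ and $a+1$. Together they generate $\gl_N^e$. So for suitable $\kappa_a$ the involutions $\tau$ and $\tau'$ agree on the cotangent space at $e$. Then $\tau'\tau$ is unipotent, and its unipotent square root is an $R$-equivariant graded Poisson automorphism which conjugates $\tau$ to $\tau'$. Thus $X\cong W^{\tau'}$, and we may normalise $\kappa_a=1$.

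The formulas now follow by restricting the type {\sf A} relations, since $d_a^{(r)}(S)$ and the even coefficients of $\log A_a(u)$ are $\tau'$-invariant. For \eqref{e:AE} one takes $S=D_b(u)^{-1}$, $b\le a$, in the type {\sf A} form of \eqref{e:DE}. The remaining blocks of $E(u)$ are iterated brackets \cite{BK05}, and $F(u)$ is determined by $E(u)$ on $W^{\tau'}$.

For the last formula let $a=b-1$, and compute on $W$. Write $\{E^{(r)}_{a;ij},E^{(s)}_{b;jk}\}=B^{r,s}_{ik}$. The Leibniz rule gives
$$\{d_b^{(2)}(S),B^{1,1}\}=S_{jj}\big(B^{1,2}-B^{2,1}+\Theta_a\Theta_b\big)-\Theta_aS\Theta_b .$$
The expression in parentheses vanishes by the Yangian relations, and $B^{1,1}$ restricts to $2\Theta_{a,b+1}$. The case $a<b-1$ follows by taking the bracket with $\Theta_{a,b-1}$.
\end{proof}

The $J_a$ form the moment map for $R$. Put $C_a=\frac12\tr J_a^2$, and let $w_a$ be the coefficient of $u^{-2}$ in the even series $A_a(u)$. Then
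$$\{w_a,E_b^{(s)}\}=\delta_{ab}E_a^{(s+1)},\qquad \tr D_a^{(2)}=w_a-w_{a-1}+C_a .$$
If $\theta$ is a column of $\Theta_a$ or of $\Theta_{a-1}^*$, then $\{\tr(SJ_a),\theta\}=S\theta$ for $S\in\fr_a$. For self-adjoint $S$, \eqref{e:DE} gives in these two cases
\begin{equation}\label{e:col}
\{d_a^{(2)}(S),\theta\}=S\big(\{w_a,\theta\}+J_a\theta\big),\qquad\text{respectively}\qquad\{d_a^{(2)}(S),\theta\}=-S\{w_{a-1},\theta\}+J_aS\theta .
\end{equation}

By the condition on minors, the product of $A_{a-1}(u)$ with a $j\times j$ minor of $D_a(u)$ is a polynomial in $u^{-1}$ of degree at most $v_{k_{a-1}+j}$. In particular each $A_a(u)$ is a polynomial in $u^{-1}$, and $A_p=1$. For a thin block this gives
\begin{equation}\label{e:thinD}
D_a(u)=1+J_au^{-1}\ \text{ in cases (i) and (iii)},\qquad D_a(u)^{-1}=1-J_au^{-1}\ \text{ in case (ii)}.
\end{equation}
So $C_a=\pm(w_a-w_{a-1})$ for a thin block. This vanishes in case (iii), where $A_{a-1}=A_a=1$, and when $p=1$.

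\subsection{The standard isomorphisms}

Multiplication of $L(u)$ by $u$ adds a column and leaves $D$ and $E$ unchanged. We use it without comment to assume that all parts are large. The map $L(u)\mapsto u^dL(-u)^{-1}$, with the order of the blocks reversed and signs normalised, respects the Yangian relations and the family of involutions $\tau'$. It gives the rectangular symmetry. So equivalent pairs have isomorphic graded Poisson slices; compare \cite{Li19}.

For a pair which is not connected, suppose that $v_k=0$. By concavity $v$ vanishes on a whole block unless $k=k_a$ for some $a$. When $v_{k_a}=0$, the condition on minors forces $L(u)$ to split after the block $a$. This gives the product decomposition mentioned in the introduction.

\subsection{A lemma of linear algebra}

\begin{Lemma}\label{L:lin}
Let $M$ be orthogonal of dimension at least $3$, or symplectic of dimension at least $6$. Let $J$ be skew-adjoint and let $\theta,\psi\in M$ with $\theta\ne0$. Suppose that $JS\theta=S\psi$ for all traceless self-adjoint $S$. Then $\psi=0$. Moreover $J=0$ in the orthogonal case, and $J^2=0$ in the symplectic case.
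\end{Lemma}

\begin{proof}
In the orthogonal case take $S=(x,\cdot)x$ with $x$ isotropic. Then $(x,\theta)Jx=(x,\psi)x$. The isotropic cone is irreducible and spans $M$, so $J$ is scalar. Hence $J=0$ and $\psi=0$.

In the symplectic case take $S=(y,\cdot)x-(x,\cdot)y$ with $x\in\langle\theta,\psi\rangle^\perp\setminus\C\theta$ and $y\perp x$. Then $(y,\theta)Jx=(y,\psi)x$. So $J$ is scalar on $\langle\theta,\psi\rangle^\perp$, and the scalar is zero because this subspace is not isotropic. Hence $\psi\in\C x$ for all such $x$, and $\psi=0$. Thus $J$ vanishes on $\theta^\perp$ and has trace zero, so $J^2=0$.
\end{proof}

\section{The cotangent Lie algebra}

\subsection{Passing to a larger orbit}\label{ss:open}

Let $M_a$ be symplectic, and let $y\in\fr_a$ have rank one. The Jordan type $\nu$ of $x=e+y$ is obtained from $\mu$ by replacing two parts $c_a$ by $c_a-1$ and $c_a+1$. The leaf through $x$ is its $G(M_a)$-orbit \cite{KP82}. Passing from $(\lambda,\mu)$ to $(\lambda,\nu)$ lowers $v_k$ by one for $k_{a-1}<k<k_a$. So $(\lambda,\nu)$ is connected if and only if $M_a$ is not thin. We say that $\nu$ is obtained by \emph{opening} $M_a$.

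Add an $\mathfrak{sl}_2$-triple for $y$ in $\fr_a$ to $(e,h,f)$. The resulting Kazhdan action fixes $x$, preserves $X$ and commutes with $\Sigma$. By the equivariant Darboux--Weinstein theorem, the formal neighbourhood of $x$ in $X$ is the product of a symplectic disc and the completion of $X(\lambda,\nu)$, and the second factor is unique up to equivariant Poisson isomorphism; see \cite{Ka06,Lo10}. Taking $\C^\times$-finite vectors gives the first of the following two facts.

\begin{itemize}
\item[(O1)] A graded Poisson isomorphism $X(\lambda,\mu)\to X(\lambda',\mu)$ which fixes $x$, preserves the $J_b$ and commutes with $\Sigma$ induces a graded Poisson isomorphism $X(\lambda,\nu)\to X(\lambda',\nu)$ which commutes with $\Sigma$.
\item[(O2)] Suppose that a function on $\Sl$ vanishes on $X$, and that its differential at $x$ is $\tr(z\,\cdot)$ with $z\in\g^x$. Then $z$ maps to zero in the cotangent space of $X(\lambda,\nu)$ at its vertex.
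\end{itemize}
The second holds because $T_x\overline{\O}_\lambda=T_x\O_\nu+T_xX$ by transversality.

\subsection{Non-vanishing}

The algebra $\C[\Sl]$ is generated by linear functions which have character $\chi_a\chi_b$ and degree at least $2+|c_a-c_b|$. A monomial of character $\chi_a\chi_b$, with $a<b$, contains a chain of generators joining $a$ to $b$. So its degree is at least $2+c_b-c_a$, with equality only for a single generator.

Let $\E_{ab}\subseteq\A$ be the component of character $\chi_a\chi_b$ and degree $2+c_b-c_a$. It meets $\fm^2$ trivially and is spanned by the entries of $\Theta_{ab}$. As an $R$-module it is either zero or the simple module $M_a\otimes M_b$.

Let $\sigma_{k_a}\in\Sigma$ act by $-1$ on the first $a$ blocks and by $1$ on the others.

\begin{Lemma}\label{L:fixed}
If $\sigma_{k_a}$ fixes a leaf of Jordan type $\kappa$ pointwise, then $\sum_{i\le k_a}\kappa_i=\sum_{i\le k_a}\mu_i$.
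\end{Lemma}

\begin{proof}
Put $k=k_a$. A point of the leaf is $x=x'\oplus x''$, with Jordan types $\kappa'$, $\kappa''$ which we pad to lengths $k$ and $n-k$. By transversality, the $(-1)$-eigenspace of $\sigma_k$ on the tangent space of the leaf has dimension
$$\dim(\g^e)^--\dim(\g^x)^-=(n-k)\sum_i\kappa'_i-\sum_{i,j}\min(\kappa_i',\kappa_j'').$$
This vanishes only if $\kappa_i'\le\kappa_j''$ for all $i,j$.
\end{proof}

\begin{Proposition}\label{P:nonzero}
Each $\Theta_a$ is nonzero on every component of $X$, and each $\Theta_{ab}$ is nonzero on $X$. Moreover $\A_2\cong\fr$.
\end{Proposition}

\begin{proof}
Suppose that $\Theta_a$ vanishes on a component $Z$. Then so do all $E_a^{(r)}$. The other Poisson generators are $\sigma_{k_a}$-invariant, so $\sigma_{k_a}$ fixes $Z$ pointwise. Lemma~\ref{L:fixed} gives $v_{k_a}=0$, a contradiction.

Next assume that every symplectic block $M_b$ with $1<b<p$ is thin. Suppose that $\Theta_{ab}\ne0$ and $\Theta_{a,b+1}=0$ on $Z$. If $M_b$ is orthogonal, \eqref{e:long} gives $\Theta_{ab}S\Theta_b=0$ for all self-adjoint $S$, which is impossible. If $M_b$ is thin then $C_b=0$, so $J_b\Theta_b=\{C_b,\Theta_b\}=0$. The entries of $\Theta_{ab}$ commute with those of $\Theta_b$. Taking the bracket of $J_b\Theta_b$ with $\Theta_{ab}$ therefore gives
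$$\sum_\alpha\Theta_{ab}S_\alpha\otimes S^\alpha\Theta_b=0$$
for dual bases $S_\alpha$, $S^\alpha$ of $\fr_b$. This is impossible too, since $\sum S_\alpha\otimes S^\alpha$ is invertible on $M_b\otimes M_b$. So all $\Theta_{ab}$ are nonzero in this case.

In general it suffices to show that $\Theta_{1p}\ne0$. We use induction on the total dimension of the symplectic blocks. Open a symplectic block $M_a$ with $1<a<p$ which is not thin. The space $\E_{1p}$ consists of the functions $\tr(z\,\cdot)$, where $z\in\g^e$ has degree $c_p-c_1$ and joins the first block to the last. Such a $z$ commutes with $y$, and it is an element of the same kind for $\nu$. So $\E_{1p}\ne0$ by (O2) and induction.

For $p\ge2$ it follows that $\fr$ acts faithfully on $\A$, so $\A_2\cong\fr$. For $p=1$ the $R$-module $\fr$ is simple. If it acted trivially then $D_1(u)$ would be scalar, hence equal to $1$, and $X$ would be a point.
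\end{proof}

Fix a Cartan subalgebra $\ft\subseteq\fr$, and let $\pm\gamma_1,\dots,\pm\gamma_r$ be its nonzero weights on $\bigoplus M_a$.

\begin{Lemma}\label{L:thick}
Let $M_a$ be neither thin nor a singleton. Then $C_a\ne0$. If $M_a$ is orthogonal and $\gamma_i$ is one of its weights, then $X^\Sigma$ contains a $\ft$-stable surface $\{x_+x_-=z^4\}$ on which $J_b=0$ for $b\neq a$ and $C_a$ is a nonzero multiple of $z^2$. The functions $x_\pm$ have degree $4$ and weights $\pm2\gamma_i$.
\end{Lemma}

\begin{proof}
Put $c=c_a$. If $M_a$ is symplectic, open it. The differential of $C_a$ at $x$ is a nonzero multiple of $y\in\g^x$. This element has degree $2$ and does not preserve $V_{c+1}\subseteq V_2\otimes V_c$. So it has a nonzero component of lowest degree joining the parts $c-1$ and $c+1$ of $\nu$. Now apply (O2) and Proposition~\ref{P:nonzero}.

If $M_a$ is orthogonal, place the slice for $((c-2,c+2),(c,c))$ on the two rows with weights $\pm\gamma_i$, and keep $e$ on the other rows. By column removal this is the subregular surface of $\spl_4$, which has the stated form. The pair formed by its general Jordan type and $\mu$ has $v_k=2$ for $k_{a-1}<k<k_a$, and $v_k\le1$ elsewhere. So the surface lies in $X$.
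\end{proof}

\subsection{Edges and diagonal generators}\label{ss:edges}

Let $\fl_+$ be the part of $\fl$ of positive degree. By Proposition~\ref{P:nonzero}, projection along the other characters and degrees is a surjective homomorphism
$$\fl_+\longrightarrow\fu=\bigoplus_{a<b}\E_{ab}$$
onto the Lie algebra of block strictly upper triangular matrices.

We call $\E_a=\E_{a,a+1}$ the \emph{edges}, and put $\E=\bigoplus_a\E_a$. Then
$$U:=\fl_+/[\fl_+,\fl_+]=\E\oplus K,\qquad K=U^\Sigma .$$
By \eqref{e:DD}, $K$ is spanned by the coefficients of the $\log A_a(u)$, the $d_a^{(2)}(S)$ with $S$ traceless, and the $d_a^{(3)}(S)$ for two-dimensional symplectic blocks.

The \emph{label} of $\E_a$ is the set of non-singleton blocks among $M_a$ and $M_{a+1}$. An edge with empty label is \emph{scalar}. Every $\fr$-constituent of an edge determines its label, and the label determines its dimension. Comparing highest weights shows that no nontrivial constituent of $K$ occurs in an edge.

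\section{Recovering the shift}\label{s:shift}

In this section $n\ge7$, and $\varphi:X\to X'$ is a graded Poisson isomorphism onto the slice of a connected pair $(\lambda',\mu')$, possibly of type {\sf A}. We identify the coordinate rings, and mark the data of $X'$ with a prime.

Let $\Gamma$ be the linear algebraic group of graded Poisson automorphisms of $\A$. Its maximal compact subgroups are conjugate under $\Gamma^\circ$. After composing $\varphi$ with some $\alpha\in\Gamma^\circ$ we may therefore assume:
\begin{equation}\label{e:herm}
\text{each $\A_i$ has a Hermitian inner product invariant under compact forms of both $R$ and $R'$.}
\end{equation}
If $\varphi$ identifies an involution in $R$ with one in $R'$, then $\alpha$ can be chosen to commute with it, by the Levi and polar decompositions.

We call $\varphi$ \emph{adapted} if \eqref{e:herm} holds, $(\ve',\mu')=(\ve,\mu)$, $J_a'=J_a$ for all $a$, and $\varphi$ commutes with $\Sigma$. Then $\E_a'=\E_a$ for all $a$.

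\begin{Proposition}\label{P:shift}
The slice $X'$ is orthogonal or symplectic, and $n'=n$. Moreover one of the following holds.
\begin{enumerate}
\item $\varphi$ becomes adapted after composition with a standard isomorphism.
\item $n=8$, the pairs are equivalent, and $\mu$ has multiplicities $(8)$ or $(4,4)$. In the second case the pairs differ only by columns.
\end{enumerate}
\end{Proposition}

The proof occupies the rest of this section.

\subsection{Weights}

We have $\fr=\A_2=\fr'$, and we use the same Cartan subalgebra for both slices.

\begin{Lemma}\label{L:weights}
The slice $X'$ is not of type {\sf A}. Either $\{\pm\gamma_i\}=\{\pm\gamma_i'\}$, or case (2) holds.
\end{Lemma}

\begin{proof}
Let $o$ be the number of blocks of odd dimension, so $n=2r+o$. Let $\Phi$ be the set of nonzero weights of $\fl$. By Proposition~\ref{P:nonzero} it contains all $\pm\gamma_i\pm\gamma_j$ with $i\ne j$. It contains all $\pm\gamma_i$ if $o>0$, and none of them if $o=0$. Its other elements have the form $\pm2\gamma_i$. So the weights whose half is not a weight form the root system ${\sf B}_r$ if $o>0$, and lie between ${\sf D}_r$ and ${\sf C}_r$ if $o=0$.

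If $o\ge3$ then $\fu^{\ft}$, and hence $\fl^{\ft}$, is not abelian. But $\fl^\ft$ is abelian in type {\sf A}, and also when $o'=0$. If $o\le2$ then $r\ge3$ and $|\Phi|>r(r+1)$, which excludes type {\sf A}. In that case $o>0$ if and only if $o'>0$, because ${\sf B}_r$ and ${\sf C}_r$ are not isomorphic. Thus if $o>0$ then $o'>0$, and the $\pm\gamma_i$ and the $\pm\gamma_i'$ are both the short roots of ${\sf B}_r$.

Now let $o=o'=0$, so $r\ge4$. A weight $2\gamma_i$ is a sum of two weights in $r-1$ ways, and a weight $\gamma_i\pm\gamma_j$ in at least $2(r-2)$ ways. So the two root systems ${\sf D}_r$ coincide. They determine the $\pm\gamma_i$ if $r\ge5$, or if some $2\gamma_i$ is a weight.

There remains the case where $n=n'=8$, no $2\gamma_i$ or $2\gamma'_i$ is a weight, and the $\pm\gamma_i'$ are the weights of a half-spin module. By Lemma~\ref{L:thick} all blocks on both sides are orthogonal and thin. Let $x_1\le\dots\le x_4$ be the parts of $\mu$ belonging to $\gamma_1,\dots,\gamma_4$. The lowest degree in which $\gamma_i\pm\gamma_j$ occurs in $\fl$ is $|x_i-x_j|$.

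For each splitting $\{i,j\}\cup\{k,l\}$ of the indices, some weights $\gamma_i\pm\gamma_j$ and $\gamma_k\pm\gamma_l$ are the sum and the difference of two of the $\pm\gamma'_m$. So they have the same lowest degree. Hence $x_4-x_1=x_3-x_2$, and $\mu=(b^4,c^4)$ with $b\le c$. The same holds for $\mu'$, with the same value of $c-b$.

Suppose that $b=c$. By \eqref{e:thin}, both pairs are equivalent to pairs with $\mu=(1^8)$. So $X$ and $X'$ are closures of $\mathrm{O}_8$-orbits in $\so_8$, and $\varphi$ comes from an automorphism of $\so_8$ not induced by $\mathrm{O}_8$. Then $X$ is stable under two different transpositions in the outer automorphism group $S_3$. Hence it is stable under all automorphisms, and $X=X'$.

Suppose that $b<c$. Then $\lambda_1=b-1$ and $\lambda_8=c+1$, and both are bad. It follows that $\lambda$ is one of
$$((b-1)^4,(c+1)^4),\qquad((b-1)^2,b,b,c,c,(c+1)^2),\qquad((b-1)^2,b,b+1,c-1,c,(c+1)^2),$$
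the last only if $c=b+2$. These form a chain in the closure order, so $\dim X$ determines $\lambda$.
\end{proof}

From now on we assume that $\{\pm\gamma_i\}=\{\pm\gamma_i'\}$. The roots of $\fr$ then show that $\mu$ and $\mu'$ have the same non-singleton blocks, as $\fr$-modules with a form. So labels on the two sides can be compared, and by Section~\ref{ss:edges}:
\begin{equation}\label{e:two}
\text{no edge of $X'$ maps $\fr$-linearly onto the sum of two edges of $X$.}
\end{equation}

\subsection{The diagonal generators}

\begin{Lemma}\label{L:K}
We have $K=K'$, $p=p'$ and $n=n'$. Moreover $\E=\E'$ as subspaces of $\A$.
\end{Lemma}

\begin{proof}
Let $\pi_a:U\to\E_a$ be the projection. We claim that $\pi_a(K')=0$ for all $a$. By Section~\ref{ss:edges} we only have to consider $\pi_a(z)$, where $\E_a$ is scalar and $z$ is the coefficient of $u^{-2j}$ in some $\log A_b'(u)$.

The bracket of $\fu$ gives a map $\beta:U\times U\to\bigoplus_a\E_{a,a+2}$ with components
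$$\beta_a(x,y)=[\pi_ax,\pi_{a+1}y]-[\pi_ay,\pi_{a+1}x].$$
The element $z$ commutes with the generators of $K'$ and with $\E_c'$ for $c\ne b$. So $\beta(z,U)$ is a quotient of $\E_b'$. If $\pi_a(z)\ne0$ and $1<a<p-1$, then $\beta(z,U)$ maps onto $\E_{a-1,a+1}\oplus\E_{a,a+2}\cong\E_{a-1}\oplus\E_{a+1}$. This contradicts \eqref{e:two}.

By symmetry it remains to exclude $\pi_1(z)\ne0$ with $\E_1$ scalar. Since $n\ge7$ we have $p\ge3$, and the cases already treated give $\pi_2(K')=0$, and $\pi_3(K')=0$ if $p\ge4$. Now $\beta_1(z,y)=[\pi_1z,\pi_2y]$. So $\pi_2$ kills $\E_c'$ for $c\ne b$, and maps $\E_b'$ onto $\E_2$. In particular $\beta(z,\E_b')\ne0$, and $b$ is the only index for which such a $z$ exists.

By \eqref{e:AE} we have $\{z,\E_b'\}=(\ad w_b')^{2j-1}\E_b'$. So $j=1$ and $z=w_b'$.

Let $p=3$. Then $m_3\ge5$, and $\E_b'$ has label $\{M_3\}$. By \eqref{e:col}, $\{w_b',\E_b'\}$ is spanned modulo $\fm^2$ by the brackets of $\E_b'$ with the traceless $d'^{(2)}(S)$ of this block. All $\pi_a$ kill the latter elements. So $\beta(z,\E_b')=0$, a contradiction.

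Let $p\ge4$, $x\in\E_b'$ and $y\in\E_c'$ with $c\ne b$. If $|b-c|>1$ then $0=\beta_2(x,y)=[\pi_2x,\pi_3y]$. If $|b-c|=1$ then $[w_b'-w_c',[x,y]]=0$ in $\fl$ by \eqref{e:long}. The $\E_{14}$-component of this identity is $[\pi_1z,[\pi_2x,\pi_3y]]=0$. In both cases $[\E_2,\pi_3y]=0$, so $\pi_3y=0$. Therefore $\E_b'$ maps onto $\E_2\oplus\E_3$, contrary to \eqref{e:two}. This proves the claim.

Thus $K'\subseteq K$, and $\E'$ maps onto $\E$. Counting the edges with each label gives $p'\ge p$. The non-singleton blocks agree, so $n'-n=p'-p\ge0$. We may now exchange $X$ and $X'$, and obtain $K=K'$, $p=p'$ and $n=n'$. Finally, by \eqref{e:herm}, both $\E$ and $\E'$ are the orthogonal complement of the preimage of $K$ in $\bigoplus_{i>2}\A_i$.
\end{proof}

\subsection{The edges}

\begin{Lemma}\label{L:common}
Every edge of $X$ is an edge of $X'$.
\end{Lemma}

\begin{proof}
Call such an edge \emph{common}. Both decompositions of $\E$ are orthogonal, and the sum of the edges with a given label is the same on both sides. So a non-scalar edge is common unless its label $\{M\}$ is shared by two consecutive edges. In that case both neighbours of $M$ are singletons. Let $\E_M$ be the sum of the two edges.

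Suppose that $p\ge4$, and let $y$ lie in the sum of the other edges. Nonzero elements of two edges which meet in a singleton have nonzero bracket. So the centraliser of $y$ in $\E_M$ is a sum of edges, and for suitable $y$ it is a single edge. The same holds for $X'$. Hence that edge is common, and so is its orthogonal complement in $\E_M$.

Suppose that $p=3$, so $M=M_2$ has dimension at least $5$. The plane $(M\otimes\E)^\fr$ has the bases $\Theta_1^*,\Theta_2$ and $\Theta_1'^*,\Theta_2'$. For traceless $S$ the functions $d_2'^{(2)}(S)$ are $\Sigma$-invariant, because the other $\Sigma$-components of $\A_4$ involve only the $\fr$-modules $M$ and $\C$. Consider the vectors $\theta$ in the plane for which there is $\psi\in M\otimes\A$ with
$$\{d_2'^{(2)}(S),\theta\}=S\psi\qquad\text{for all traceless self-adjoint }S .$$
They form a $\Sigma$-stable subspace, which contains $\Theta_2'$ by \eqref{e:col}.

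If this subspace contained $\Theta_1'^*$, then \eqref{e:col} and Lemma~\ref{L:lin} would apply at a general point of every component. For orthogonal $M$ we would get $J_2=0$, which is false. For symplectic $M$ we would get $C_2=0$, so $M$ would be thin by Lemma~\ref{L:thick}. Then $\lambda_1=c_1-1$ would be a bad entry of multiplicity one. So the subspace is the line $\C\Theta_2'$. Being $\Sigma$-stable, this line belongs to an edge of $X$. Thus all non-scalar edges are common.

The centraliser of an edge in the sum of the others is the sum of the edges not adjacent to it. So the sum of the neighbours of a common edge is the same on both sides. A non-scalar edge has at most one scalar neighbour. Hence, if some block is not a singleton, we reach the scalar edges one at a time.

If all blocks are singletons then $p\ge7$. The elements $y\in\E$ for which $\{y,\cdot\}:\E\to\A$ has rank one are exactly the nonzero elements of $\E_1$ and $\E_{p-1}$. So these two edges are common, and we proceed as before.
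\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:shift}]
Two different edges are adjacent if and only if they do not commute. So the two orderings of the edges agree or are opposite. After applying the rectangular symmetry if necessary, $\E_a'=\E_a$ and $M_a'\cong M_a$ for all $a$. The degrees of the edges give $g_a'=g_a$. Since corresponding blocks carry forms of the same kind, a column operation gives $(\ve',\mu')=(\ve,\mu)$.

Composing with an element of $R$ gives $J_a'=J_a$. The two actions of $\Sigma$ agree on $\fr$ and on $U$. So they differ by unipotent automorphisms, and these are trivial by \eqref{e:herm}.
\end{proof}

\section{Recovering the truncation}\label{s:trunc}

\subsection{Rigidity of the Yangian generators}

\begin{Proposition}\label{P:rigid}
Let $\varphi:X(\lambda,\mu)\to X(\lambda',\mu)$ be adapted, with $n\ge7$ and $p\ge2$. Suppose that every symplectic block is thin for both pairs. Then $\lambda'=\lambda$, and $\varphi$ is given by an element of $R$.
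\end{Proposition}

\begin{proof}
Use weight bases of the blocks. The weights of each edge have multiplicity one, so each entry of $\Theta_a'$ is a nonzero multiple of the corresponding entry of $\Theta_a$.

\emph{Step 1: $w_a'=w_a$.} The $\fr$- and $\Sigma$-invariants in $\A_4$ are spanned by the $w_b$, the $C_b$ and a space $P$. Here $P$ is spanned by the Pfaffians of the $J_b$ for orthogonal blocks of dimension $4$, and the products of the Pfaffians for two different orthogonal blocks of dimension $2$. The space $P$ is the same on both sides and contains no nonzero invariant of $R$ or $R'$. So $\A_4^R=\A_4^{R'}$ by \eqref{e:herm}.

By \eqref{e:thinD}, $w_a'$ is therefore a combination of the $w_b$ and of the $C_b$ for orthogonal blocks which are not thin. On $X^\Sigma$ the matrices $L(u)$ and $L'(u)$ are block diagonal with determinant $u^N$, so all $w_b$ and $w_b'$ vanish there. Restricting to the surfaces of Lemma~\ref{L:thick} shows that no $C_b$ is needed.

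Next, $w_a'$ commutes with $\E_b$ for $b\ne a$. A multiple of $w_b$ which commutes with $\E_b$ is a Casimir, hence zero. So $w_a'=tw_a$ for some $t\in\C$. By symmetry we may assume that $t\ne0$ and $w_a\neq0$.

For an entry $\theta$ of $\Theta_a$, \eqref{e:EE} says that $\{\theta,\{w_a,\theta\}\}-\frac12\theta^2$ commutes with $w_a$. The primed relation says the same of $t\{\theta,\{w_a,\theta\}\}-\frac12\theta^2$. If $t\ne1$ then $w_a$ commutes with $\theta^2$, and so with $\theta$ on every component. Then $w_a$ is a Casimir, a contradiction. So $t=1$.

\emph{Step 2: the matrices $D_a^{(2)}$.} For symplectic blocks $D_a'(u)=D_a(u)$ by \eqref{e:thinD}. For all blocks $\tr D_a'^{(2)}=\tr D_a^{(2)}$ by Step 1.

Let $M_a$ be orthogonal with $m_a\ge2$, and put $J=J_a$. For a column $\theta$ of $\Theta_a$ put $Y=D_a^{(2)}$ and $w=w_a$. For a column of $\Theta_{a-1}^*$ put $Y=J^2-D_a^{(2)}$ and $w=w_{a-1}$. In both cases \eqref{e:col} reads
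\begin{equation}\label{e:Y}
\{\tr(SY),\theta\}=S\psi,\qquad\psi=\{w,\theta\}+J\theta .
\end{equation}

We claim that if $\theta\ne0$ and $\psi=0$ on a component $Z$, then $Y$ is scalar on $Z$. Indeed $\theta$ then commutes with $Y$. Since $\tr Y-C_a$ commutes with $D_a$, it also commutes with
$$\{\tr Y,\tr(SY)\}=\{C_a,\tr(SY)\}=\pm\tr(J[S,Y]).$$
So $[S,Y]\theta=0$ for all self-adjoint $S$. Taking $S$ with $S\theta=0$ shows that $Y\theta$ is proportional to $\theta$. The vectors $S\theta$ fill $M_a$, so $Y$ is scalar.

Let $m_a\ge3$, and mark traceless parts by a subscript $0$. The column $\theta'$ is a multiple of $\theta$. Equivariance under $\fr$ and $\Sigma$ gives $Y_0'=t_1Y_0+t_2(J^2)_0$ with $t_1,t_2\in\C$. Comparing \eqref{e:Y} for the two slices gives
$$(t_1-1)S\psi+t_2(SJ+JS)\theta=0\qquad\text{for traceless self-adjoint }S .$$
On a component $Z$ choose $\theta\ne0$. Lemma~\ref{L:lin} gives $t_2J=0$ and $(t_1-1)\psi=0$ on $Z$. By the claim, $Y'=Y$ on $Z$.

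Let $m_a=2$. The traceless part of $Y$ has two entries $y_\pm$, of weights $\pm2\gamma_i$, and $y_\pm'=t_\pm y_\pm$. Suppose that the block is not thin. Then $y_\pm\ne0$ by Lemma~\ref{L:thick}. By the claim and $R$-equivariance, both coordinates of every $\psi$ are nonzero.

Write $\theta_\pm'=s_\pm\theta_\pm$, with the coordinates labelled so that $\{y_\pm,\theta_\pm\}=\psi_\mp$. Then $t_+s_+=s_-$ and $t_-s_-=s_+$. Composing $\varphi$ with an element of $\mathrm{SO}(M_a)$, we arrange that $t_+=1$. Then $Y'=Y$, and $s_+=s_-$ for every column of both adjacent edges.

If the block is thin then $y_\pm=0$, so $Y'=Y$ already. It is the first or last block. Its neighbour is not a block of the same kind, since $n>4$. So once the other blocks have been treated, $s_\pm$ do not depend on the column. An element of $\mathrm{SO}(M_a)$ makes them equal.

We now have $D_a'^{(2)}=D_a^{(2)}$ and $E_a'(u)=s_aE_a(u)$, with $s_a\in\C^\times$, for all $a$.

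\emph{Step 3: $D'(u)=D(u)$.} By \eqref{e:AE}, the rational function $A_a'(u)/A_a(u)$ commutes with all $E_b^{(r)}$. Fix a component $Z$ and extend the bracket to the algebraic closure of $\C(Z)$. Then every zero and every pole of this function in $u\ne0$ commutes with all $E_b^{(r)}$.

Such a pole is a root of $A_a$, so it also commutes with all $D_b^{(r)}$. Hence it is constant. This is impossible, because $A_a(u)=1$ at $e$. Zeros are excluded in the same way, using the primed generators. So $A_a'=A_a$.

For an orthogonal block and $r\ge3$, \eqref{e:DD} expresses the traceless part of $D_a^{(r)}$ through lower coefficients, and $\det D_a(u)$ then determines its trace. By induction $D'(u)=D(u)$.

\emph{Step 4: $s_a=\pm1$.} Suppose that $s_a^2\ne1$. Comparing \eqref{e:EE} for the two slices gives $Q_a^{(t)}=0$ for $t>g_a$. So
$$\det Q_a(u)=A_{a-1}(u)^{m_{a+1}}A_{a+1}(u)^{m_a}A_a(u)^{-m_a-m_{a+1}}$$
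is a polynomial in $u^{-1}$. On each component, every root of $A_a$ is then a root of $A_{a-1}A_{a+1}$, and so it commutes with $\E_a$. Hence $w_a$ commutes with $\E_a$, that is, $E_a^{(2)}=0$. Now \eqref{e:EE} with $s=2$ gives $\theta^2=0$ for every entry $\theta$ of $\Theta_a$. This contradicts Proposition~\ref{P:nonzero}.

After composing with an element of $\Sigma$, all generators agree, so $L'(u)=L(u)$. Thus $X$ and $X'$ are the same set of matrices, and $\lambda'=\lambda$.
\end{proof}

\subsection{Proof of Theorems A and C}

Theorem C follows from Propositions~\ref{P:shift} and \ref{P:rigid}, since in its situation there are no symplectic blocks and $p\ge3$. For Theorem A we first remove the hypothesis on the symplectic blocks.

\begin{Proposition}\label{P:general}
If $\varphi:X(\lambda,\mu)\to X(\lambda',\mu)$ is adapted, with $n\ge7$ and $p\ge2$, then $\lambda'=\lambda$.
\end{Proposition}

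\begin{proof}
We use induction on the total dimension of the symplectic blocks. By Proposition~\ref{P:rigid} and symmetry, we may assume that a symplectic block $M_a$ is not thin for $\lambda$. Open it, and let $x$ and $\nu$ be as in Section~\ref{ss:open}.

The image of the leaf through $x$ is a leaf of the same dimension, fixed pointwise by $\Sigma$, on which $J_a\ne0$. By Lemma~\ref{L:fixed} its Jordan type arises by changing $\mu$ within the separate blocks, and the block $a$ does change. Every such type dominates $\nu$. So the type is $\nu$, and $\varphi(x)=x$ because $J'_a=J_a$. By (O1) we obtain an isomorphism
$$\varphi_\nu:X(\lambda,\nu)\longrightarrow X(\lambda',\nu)$$
which commutes with $\Sigma$.

The block is not thin for $\lambda'$ either. If $1<a<p$, this follows from $C_a\ne0$. If it were a thin first block, then by concavity the zeros of $v$ for $(\lambda',\nu)$ would form a nonempty initial segment of $\{1,\dots,n-2\}$. So $X(\lambda',\nu)$ would be the slice of a connected pair with fewer than $n$ rows, contrary to Proposition~\ref{P:shift}. The last block is treated in the same way. Thus $(\lambda',\nu)$ is connected.

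Apply Proposition~\ref{P:shift} to $\varphi_\nu$. In case (2) we get $\lambda'=\lambda$, since $\nu$ has at least two distinct parts. In case (1) we are done by induction, unless the standard isomorphism has to reverse the order of the blocks. Suppose that it does, so that the multiplicities of $\nu$ are symmetric.

If $p=2$ and $m_1=m_2$, then one extreme part of $\nu$ has multiplicity one and the other does not. So this case is excluded, and we can choose $k\in\{k_1,\dots,k_{p-1}\}$ with $k\ne n/2$. The involution $\sigma_k$ acts by $-1$ on exactly the first $k$ rows of $\nu$. We may arrange \eqref{e:herm} so that $\varphi_\nu$ still commutes with it. If $\varphi_\nu$ then reverses the blocks, $\sigma_k$ has the same traces on the summands $\fr_b$ and the edges for $\nu$ as the involution which negates the first $n-k$ rows.

But these traces determine $k$. Either the involution acts trivially on all $\fr_b$ and by $-1$ on one edge, or it acts nontrivially on one $\fr_b$, and its trace on an adjacent edge counts the negated rows of that block. So $k=n-k$, a contradiction.
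\end{proof}

\begin{proof}[Proof of Theorem A]
Equivalent pairs have isomorphic slices, and type {\sf A} was excluded in Proposition~\ref{P:shift}. By Propositions~\ref{P:shift} and \ref{P:general} the theorem holds for $p\ge2$. It remains to treat an adapted $\varphi$ with $\mu=(c^n)$. By \eqref{e:thinD} and Lemma~\ref{L:thick}, the block is thin if and only if $C_1=0$. So it is thin for both pairs or for neither.

If it is thin, both pairs are equivalent to pairs with $\mu=(1^n)$. Then $X$ and $X'$ are orbit closures in $\fr$, embedded by $J_1=J_1'$. So the orbits are equal.

If it is symplectic and not thin, open it. As above $X(\lambda,\nu)\cong X(\lambda',\nu)$, and both pairs are connected. So they are equivalent. Since $\nu$ and $\mu$ are both symmetric about $c$, the pairs $(\lambda,\mu)$ and $(\lambda',\mu)$ are equivalent too.

Let the block be orthogonal and not thin, so $v_k\ge2$ for $0<k<n$. If $v_k=2$ for some $1<k<n-1$, then all these $v_k$ equal $2$ by concavity. This is the smallest possible $\lambda$, so it is recognised by $\dim X$.

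Otherwise both $(\lambda,\nu)$ and $(\lambda',\nu)$ are connected, where $\nu=((c-1)^2,c^{n-4},(c+1)^2)$. This is the Jordan type of $x=e+y$ for a minimal nilpotent $y\in\fr$. The point $x$ lies on the unique smallest leaf of positive dimension, so $\varphi(x)=x$. The argument for (O1) applies, and we conclude as in the symplectic case.
\end{proof}

\subsection{Proof of Theorem B}

The method is Moser's, as applied to symplectic singularities by Namikawa \cite{Na13}. For the uniqueness of conical structures in general see \cite{XZG26}.

\begin{proof}
A smooth equivalence gives an isomorphism of germs $(X,e)\times(\C^i,0)\cong(X',e')\times(\C^j,0)$. Each leaf closure is singular along its boundary. So the vertex is a stratum of the stratification by iterated singular loci. Hence $i=j$, and every vector field on $(X,e)$ vanishes at $e$. Smooth factors of analytic germs can be cancelled \cite{HM90}, so we may identify the germs $(X,e)$ and $(X',e')$.

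On the regular locus we have two symplectic forms $\omega=d\eta$ and $\omega'=d\eta'$. The primitives come from contraction with the Euler fields $\xi$ and $\xi'$. Put $\omega_t=(1-t)\omega+t\omega'$. By normality, the ratio of the top powers of $\omega_t$ and $\omega$ is holomorphic at $e$. Its value there is a polynomial in $t$ which does not vanish at $0$ or $1$.

Join $0$ to $1$ by a path avoiding its zeros. Along this path the vector fields $\omega_t^{-1}(\eta-\eta')$ extend over the singular locus and vanish at $e$. Their flow carries $\omega$ to $\omega'$. So we may assume that $\omega=\omega'$.

Now $\xi'-\xi$ preserves $\omega$. The regular locus has finite algebraic fundamental group \cite{Na17}, so $H^1(X_{\rm reg},\C)=0$. By normality $\xi'=\xi+\{\phi,\cdot\}$ for a function $\phi$ vanishing at $e$. In the completed local ring we put $\xi'$ in Poincar\'e normal form, conjugating by Hamiltonian flows of functions of degree greater than $2$. Since $\xi'$ is semisimple, this makes $\phi$ a semisimple element of $\A_2$. Then $\phi$ has degree $2$ for both gradings.

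In each degree of $\fl$ the weights of a Cartan subalgebra are symmetric under negation. This holds for both gradings: use the action of $R$, or transposition in type {\sf A}. So
$$\tr_\fl(\xi\circ\ad\phi)=0=\tr_\fl(\xi'\circ\ad\phi),$$
and therefore $\tr_\fl(\ad\phi)^2=0$. The eigenvalues of $\ad\phi=\xi'-\xi$ are integers, so $\xi=\xi'$. Taking $\C^\times$-finite vectors gives a graded Poisson isomorphism $X\cong X'$, and Theorem A applies.
\end{proof}

\end{document}
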